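\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{sdef}{Definition}[section]
\newtheorem{sthm}[sdef]{Theorem}
\newtheorem{slem}[sdef]{Lemma}
\newtheorem{scor}[sdef]{Corollary}
\newtheorem{sclaim}[sdef]{Claim}
\newtheorem{sques}[sdef]{Question}

\newenvironment{otherthm}[1]{\bigskip\noindent{\bf #1} \em}{\bigskip}
\newenvironment{proof}{\noindent\emph{Proof.}\enspace}{\hfill$\square$\medskip}

\newcommand{\forces}{\Vdash}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\ec}{{\mathfrak e}^{\mathrm{const}}}
\newcommand{\vc}{{\mathfrak v}^{\mathrm{const}}}
\newcommand{\dom}{{\mathrm{dom}}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\twoom}{2^\omega}
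\newcommand{\twolom}{2^{<\omega}}
\newcommand{\ha}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Constant prediction and the size of the alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A predictor $\pi : n^{<\omega}\to n$ constantly predicts $x\in n^\omega$ if the
places $i$ with $x(i)=\pi(x\re i)$ recur with bounded gaps. We prove in $ZFC$ that the
constant prediction number $\vc_n$ and the constant evasion number $\ec_n$ do not depend on
the finite number $n\geq 2$. This answers a question of Kamo. Brendle and Shelah had
obtained the corresponding equalities when the bound on the gaps is fixed in advance. For
alphabets which vary with the position, we determine exactly how far our equalities extend.
We also show that each of the two invariants can be arbitrarily far from all of its
fixed--gap versions.
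\end{abstract}

\section*{Introduction}

Evasion and prediction entered set theory with Blass's work on the Specker
phenomenon~\cite{Bl94}. Here we deal with Kamo's variant, constant prediction~\cite{Ka00},
and with the problem of whether its cardinal invariants depend on the alphabet from which
the reals are built.

Let $b$ be a function on $\omega$ with $2\leq b(i)\leq\omega$ for all $i$, and put
$\prod b=\prod_i b(i)$. A {\it predictor} for $\prod b$ assigns a guess
$\pi(\sigma)\in b(i)$ to each $\sigma\in\prod_{j<i}b(j)$, $i\in\omega$. It {\it
$k$--constantly predicts} $x\in\prod b$ if all but finitely many intervals of length $k$
contain an $i$ with $x(i)=\pi(x\re i)$. It {\it constantly predicts} $x$ if this holds for
some $k$, which may depend on $x$. The {\it constant prediction number} $\vc_b$ is the least
number of predictors which between them constantly predict all of $\prod b$. The {\it
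constant evasion number} $\ec_b$ is the least size of a set $F\sub\prod b$ such that no
single predictor constantly predicts all members of $F$. Fixing $k$ in these definitions
gives $\vc_b(k)$ and $\ec_b(k)$. If $b$ is constant with value $n$, we use the subscript $n$.

Kamo~\cite{Ka00} separated $\vc_\omega$ from the $\vc_n$ with $n$ finite, and raised the
following problem.

\begin{otherthm}{Question.} {\rm (Kamo~\cite{Ka01})}
Do the cardinals $\vc_n$, $2\leq n<\omega$, all coincide?
\end{otherthm}

The closest earlier result is the theorem of Brendle and Shelah~\cite[Theorem 1.4]{BS03}
that $\vc_n(k)=\vc_2(k)$ and $\ec_n(k)=\ec_2(k)$ for each fixed $k$. This does not settle the
question, since they also proved that $\vc_2=\aleph_1<\min_k\vc_2(k)=\aleph_2$ is
consistent~\cite[Theorem 2.2]{BS03}. A good deal is known about the position of $\vc_2$ and
$\ec_2$ among other cardinals. For example, $\bb\leq\vc_2$ by a result of
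Brendle~\cite{Br03}, and Cardona, Repick\'y and Shelah~\cite{CRS25} added both invariants to
Cicho\'n's maximum. To our knowledge, however, Kamo's question has remained open. In the
recent study of the $\vc_b$ and $\ec_b$ by Cardona and Repick\'y~\cite{CR25}, the cardinals
$\sup_{n<\omega}\vc_n$ and $\min_{n<\omega}\ec_n$ appear as invariants in their own right.

In Section~\ref{1sec} we answer the question and its dual positively:
\[ \vc_n=\vc_2 \quad\mbox{and}\quad \ec_n=\ec_2 \qquad (2\leq n<\omega). \]
The proof in~\cite{BS03} recodes blocks of length $k$, and so needs to know $k$ beforehand.
We also recode blocks, but we do it at all scales at once, with block codes chosen by a
probabilistic argument. The result is a single continuous map $n^\omega\to\twoom$ which
works for every $k$ (Theorem~\ref{coding}).

Call $b$ {\it narrow} if there are $n,L<\omega$ such that every interval of length $L$
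contains an $i$ with $b(i)\leq n$, and {\it wide} otherwise. Thus any $b$ which tends to
infinity, however slowly, is wide. Our equalities hold for all narrow $b$
(Theorem~\ref{1main}). In Section~\ref{2sec} we show that this is optimal: there is a model
in which both fail for every wide $b$ (Theorem~\ref{2main}).

In Section~\ref{3sec} we use the same forcing notions to compare constant prediction with
its fragments. We make the gap in~\cite[Theorem 2.2]{BS03} arbitrarily large and prove the
dual result, which was asked for there: $\ec_2$ can be any uncountable regular cardinal
while all $\ec_2(k)$ equal $\aleph_1$ (Corollary~\ref{3cor}).

For distinct sequences $x,y$ of the same length, $\Delta(x,y)$ is the first place where they
differ, and $x\re\Delta(x,y)$ is their {\it splitting node}. All our evasion numbers are
uncountable: given a countable list of reals, follow the first one which is consistent with
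what has been seen so far. Standard facts on Cohen forcing and finite support iterations
can be found in~\cite{BJ95}.

\section{The $ZFC$ equalities}
\label{1sec}

We begin by describing constant prediction in terms of finite configurations.

\begin{sdef}
{\rm Let $2\leq m<\omega$ and $k,a\in\omega$. Let $B$ be a set of sequences of natural
numbers, all of the same length $L$, where $a+k\leq L\leq\omega$. We call $B$ an {\it
$(m,k)$--fan at level $a$} if it can be listed without repetitions as
$\{x_s ;\; s\in m^k\}$ in such a way that
\[ \Delta(x_s,x_t)=a+\Delta(s,t) \quad\mbox{for all } s\neq t. \]
A {\it $k$--fan} is a $(2,k)$--fan.}
\end{sdef}

So a $k$--fan splits in two at each of $k$ consecutive levels, and a $0$--fan is a
singleton. We shall use three simple facts.
\begin{itemize}
\item[(F1)] Being an $(m,k)$--fan at level $a$ depends only on the restrictions of the $x_s$
to $a+k$. Hence, if $X\sub\omega^\omega$ contains no $(m,k)$--fan, neither does its closure.
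\item[(F2)] If $[t,t+k)\sub[a,a+K)$, then every $K$--fan at level $a$ contains a $k$--fan at
level $t$.
\item[(F3)] Given a predictor and a $k$--fan at level $a$, some member of the fan is guessed
wrongly at every place in $[a,a+k)$.
\end{itemize}
For (F2), fix the irrelevant coordinates of $s$. For (F3), choose $s$ one coordinate at a
time, always avoiding the guess.

For $k\geq1$, let $C(\pi,k)$ be the set of reals $x$ such that {\it every} interval of length
$k$ contains an $i$ with $x(i)=\pi(x\re i)$. This set is closed. By (F3) it contains no
$k$--fan, and in particular it is nowhere dense. Finitely many exceptional intervals can be
absorbed by increasing $k$, so the reals constantly predicted by $\pi$ are exactly those in
$\bigcup_k C(\pi,k)$.

The next lemma is elementary. The rank argument for (a) is that of
Littlestone~\cite{Li88}; compare the halving argument in~\cite[Theorem 1.1]{BS03}. Finite
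unions in (b) are handled as in~\cite[Section 3]{CR25}.

\begin{slem} \label{fans}
Let $2\leq n<\omega$, $k\geq 1$ and $X\sub n^\omega$.
\begin{itemize}
\item[\rm (a)] $X$ contains no $k$--fan iff $X\sub C(\pi,k)$ for some predictor $\pi$.
\item[\rm (b)] Some predictor constantly predicts all members of $X$ iff
$X=\bigcup_{j\in\omega}X_j$, where each $X_j$ contains no $k_j$--fan for some $k_j\geq1$.
\end{itemize}
\end{slem}

\begin{proof}
By the preceding remarks, we only have to construct the predictors. Values which we do not
specify are $0$.

(a) If $\sigma\in n^{<\omega}$ has an extension in $X$, let $r(\sigma)$ be the largest $j$
such that $X$ contains a $j$--fan at level $|\sigma|$ consisting of extensions of $\sigma$.
Then $0\leq r(\sigma)<k$. Let $\pi(\sigma)$ be a $u$ for which $r(\sigma\ha\la u\ra)$ is
defined and maximal. Suppose $v\neq u$ and $r(\sigma\ha\la v\ra)=j$. Then $X$ contains
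$j$--fans at level $|\sigma|+1$ above both $\sigma\ha\la u\ra$ and $\sigma\ha\la v\ra$, and
their union shows $r(\sigma)>j$. Thus $r$ drops at each wrong guess along a member of $X$,
and there cannot be $k$ wrong guesses in a row.

(b) By (a), choose $\pi_j$ with $X_j\sub C(\pi_j,k_j)$. Let $\rho_j$ follow
$\pi_0,\dots,\pi_j$ cyclically on consecutive blocks of length $\max_{i\leq j}k_i$. Then
$Y_j=X_0\cup\dots\cup X_j$ is contained in $C(\rho_j,\ell_j)$, where
$\ell_j=(j+2)\max_{i\leq j}k_i$. Put $\pi(\sigma)=\rho_j(\sigma)$ for the least $j$ such that
$\sigma$ has an extension in $Y_j$. Along any $x\in X$ this index is nondecreasing and
bounded, so it has a final value $j$. Then $x$ lies in the closure of $Y_j$, hence in
$C(\rho_j,\ell_j)$, and $\pi$ eventually agrees with $\rho_j$ along $x$.
\end{proof}

In particular, the sets as in (b) form a $\sigma$--ideal on $n^\omega$. Its covering number
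is $\vc_n$ and its uniformity is $\ec_n$.

\begin{sthm} \label{coding}
Let $2\leq n<\omega$. There is a continuous map $\Phi:n^\omega\to\twoom$ with the following
property. For every $k\geq1$ there is $K$ such that the image of every $K$--fan under $\Phi$
contains a $k$--fan.
\end{sthm}

\begin{proof}
The building blocks of $\Phi$ come from the following claim. The point is that the number of
fans is only exponential in the size of a fan, with a base depending on $n$ alone. Union
bounds of this kind are familiar from the theory of randomness condensers; see, for
instance,~\cite{GLZ24}.

\begin{sclaim} \label{random}
Let $m\geq 1$, $d+m\leq\ell$, and let $h:n^\ell\to 2^d$ be any function. There is
$g:n^\ell\to2^m$ such that for every $\ell$--fan $B\sub n^\ell$ there is $u\in2^d$ with
\[ |\{g(\tau);\;\tau\in B \mbox{ and } h(\tau)=u\}|>\frac{2^m}{n^2}. \]
\end{sclaim}

\begin{proof}
Put $N=2^\ell$. An $\ell$--fan in $n^\ell$ has $N$ members. It is determined by choosing a
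pair of letters at each of its $N-1$ splitting nodes, so there are $\binom n2^{N-1}$ such
fans. Call $P\sub2^d\times2^m$ {\it thin} if each section $\{v;\;(u,v)\in P\}$ has at most
$2^m/n^2$ elements. As $d+m\leq\ell$, there are at most $2^N$ thin sets.

Choose the values $g(\tau)$ independently and uniformly at random. For a fixed fan $B$ and a
fixed thin set $P$, the probability that $(h(\tau),g(\tau))\in P$ for all $\tau\in B$ is at
most $n^{-2N}$. So the probability that this happens for some $B$ and $P$ is at most
\[ 2^N\binom n2^{N}n^{-2N}=\Big(1-\frac1n\Big)^N<1. \]
Hence there is $g$ such that $\{(h(\tau),g(\tau));\;\tau\in B\}$ is not thin for any $B$.
\end{proof}

We recursively define maps $G_j$ from $n$--ary sequences of length $4^j$ to binary sequences
of length $4^j-2^j$. The only value of $G_0$ is the empty sequence. Let $j\geq1$. Write
$\tau\in n^{4^j}$ as $\tau_0\ha\tau_1\ha\tau_2\ha\tau_3$ with $|\tau_i|=4^{j-1}$, and put
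\[ h_j(\tau)=G_{j-1}(\tau_0)\ha G_{j-1}(\tau_1)\ha G_{j-1}(\tau_2)\ha G_{j-1}(\tau_3). \]
Apply the claim to $h_j$ with $\ell=4^j$, $d=4^j-2^{j+1}$ and $m=2^j$ to get $g_j$, and let
\[ G_j(\tau)=h_j(\tau)\ha g_j(\tau). \]
This has the required length. For $y\in n^\omega$, the sequences $G_j(y\re4^j)$ extend one
another, so
\[ \Phi(y)=\bigcup_j G_j(y\re 4^j) \]
defines a continuous map $n^\omega\to\twoom$. It has the following property.
\begin{itemize}
\item[$(\dagger)$] If $4^j$ divides $t$ and $\sigma\in n^t$, there is $w\in\twolom$ such that
$w\ha G_j(y\re[t,t+4^j))$ is an initial segment of $\Phi(y)$ for all $y\supset\sigma$.
\end{itemize}
To see this, prove by induction on $J\geq j$ the same statement for $G_J$ in place of $\Phi$,
for all $t$ with $t+4^j\leq4^J$ and with $y$ ranging over $n^{4^J}$. If $J=j$, then $t=0$ and
$w$ is empty. If $J>j$, the interval $[t,t+4^j)$ lies within one of the four quarters of
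$[0,4^J)$. The values of $G_{J-1}$ on the earlier quarters are determined by $\sigma$, and
the induction hypothesis applies to the quarter in question.

Now fix $k$. Choose $j\geq1$ so large that, with $m=2^j$,
\[ (1-2^{-k})^{\lfloor m/k\rfloor}\leq n^{-2}, \]
and put $K=2\cdot4^j$. Let $B\sub n^\omega$ be a $K$--fan. By (F2), it contains a
$4^j$--fan $B'$ at a level $t$ divisible by $4^j$. The members of $B'$ have a common initial
segment $\sigma\in n^t$, and their restrictions to $[t,t+4^j)$ form a $4^j$--fan in
$n^{4^j}$. Take $w$ as in $(\dagger)$. By the choice of $g_j$, there is $u$ such that
\[ W=\{v\in2^m;\; w\ha u\ha v \mbox{ has an extension in } \Phi[B]\} \]
has more than $2^m/n^2$ elements.

Suppose $\Phi[B]$ contains no $k$--fan. Then, for each $\rho\in\twolom$, at most $2^k-1$ of
the extensions of $\rho$ of length $|\rho|+k$ can be continued to a member of $\Phi[B]$.
Applying this to $\lfloor m/k\rfloor$ consecutive blocks of length $k$ above $w\ha u$, we get
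\[ |W|\leq 2^m(1-2^{-k})^{\lfloor m/k\rfloor}\leq\frac{2^m}{n^2}, \]
a contradiction.
\end{proof}

The least admissible $j$ gives $K=O((k2^k\log n)^2)$.

\begin{scor} \label{tukey}
For every predictor $\pi:\twolom\to2$ there is a predictor $\psi_\pi:n^{<\omega}\to n$ such
that, whenever $\pi$ constantly predicts $\Phi(y)$, $\psi_\pi$ constantly predicts $y$.
\end{scor}

\begin{proof}
The set $C(\pi,k)$ contains no $k$--fan, so its preimage under $\Phi$ contains no $K$--fan,
where $K$ is as in the theorem. Apply Lemma~\ref{fans}(b) to
$\bigcup_k\Phi^{-1}[C(\pi,k)]$.
\end{proof}

\begin{sthm} \label{1main}
$\vc_n=\vc_2$ and $\ec_n=\ec_2$ whenever $2\leq n<\omega$. More generally, $\vc_b=\vc_2$ and
$\ec_b=\ec_2$ for every narrow $b$.
\end{sthm}

\begin{proof}
We have $\twoom\sub\prod b$. If $\psi$ is a predictor for $\prod b$, then
$\sigma\mapsto\min\{\psi(\sigma),1\}$ is a predictor for $\twoom$ which is right along a
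binary real whenever $\psi$ is. Thus $\vc_2\leq\vc_b$ and $\ec_b\leq\ec_2$.

Let $n$ and $L$ witness that $b$ is narrow, and let $d_0<d_1<\dots$ list
$\{i;\;b(i)\leq n\}$. For $y\in\prod b$ put $y^*=\la y(d_j);\;j\in\omega\ra\in n^\omega$.
Given $\pi:\twolom\to2$, let $\pi^*$ be a predictor for $\prod b$ which guesses
$\psi_\pi(y^*\re j)$ at $y\re d_j$ whenever this value is below $b(d_j)$. If
$y^*\in C(\psi_\pi,k)$, then $y\in C(\pi^*,kL)$. So, by Corollary~\ref{tukey}, $\pi^*$
constantly predicts $y$ as soon as $\pi$ constantly predicts $\Phi(y^*)$.

Consequently, if the predictors in $\Pi$ constantly predict all of $\twoom$, then those in
$\{\pi^*;\;\pi\in\Pi\}$ constantly predict all of $\prod b$. This gives $\vc_b\leq\vc_2$. If
$F\sub\prod b$ and $|F|<\ec_2$, then a single $\pi$ constantly predicts $\Phi(y^*)$ for all
$y\in F$, and $\pi^*$ constantly predicts all members of $F$. This gives $\ec_2\leq\ec_b$.
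\end{proof}

\section{Prediction and unbounded alphabets}
\label{2sec}

We use a relative of the forcing notions for adding a generic predictor
from~\cite{Br03} and~\cite{BS03}. Given $c:\twoom\to\omega\sem2$, let $\QQ(c)$ consist of all
finite partial functions $p:\twoom\to\omega$ such that, for all $k\geq2$ and $i\in\omega$,
the class
\[ \{x\in\dom(p);\; c(x)=k \mbox{ and } p(x)=i\} \]
contains no $k$--fan. The order is reverse inclusion. In this section the constant function
$c=2$ would suffice; the general case is needed in Section~\ref{3sec}.

Any real can be added to the domain of a condition, by giving it an unused value. So, by
Lemma~\ref{fans}(b), $\QQ(c)$ adds a predictor which constantly predicts all members of
$\twoom$ from the ground model.

For $p\in\QQ(c)$, let $d$ be least such that the $x\re d$, $x\in\dom(p)$, are distinct. The
{\it type} of $p$ is the set of triples $(x\re(d+1),c(x),p(x))$ with $x\in\dom(p)$. There are
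countably many types. When a type is fixed, we write $\Sigma\sub2^{d+1}$ for the set of its
first coordinates. For $\sigma\in\Sigma$, we write $x_p^\sigma$ for the member of $\dom(p)$
extending $\sigma$, and $k_\sigma$ for $c(x^\sigma_p)$.

\begin{slem} \label{union}
Let $A$ be a finite nonempty set of conditions of the same type. If, for each
$\sigma\in\Sigma$, the set $\{x_p^\sigma;\;p\in A\}$ contains no $k_\sigma$--fan, then
$\bigcup A$ is a condition.
\end{slem}

\begin{proof}
The union is a function, because its value at $x$ is determined by $x\re(d+1)$. Suppose one
of its classes with $c$--value $k$ contains a $k$--fan at level $a$. No two points $x,y$ of
its domain have $\Delta(x,y)=d$. Hence $a>d$ or $a+k\leq d$. In the first case, all members
of the fan extend the same $\sigma$, contrary to the assumption. In the second case, fix
$p\in A$ and replace each member $x$ of the fan by $x_p^{x\re(d+1)}$. By (F1), this yields a
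$k$--fan in the corresponding class of $p$, which is impossible.
\end{proof}

In particular, any three conditions of the same type have a common extension, and $\QQ(c)$
is ccc.

Let $\kappa$ be regular and uncountable. Call a sequence
$\la\pi_\xi,x_\xi;\;\xi<\kappa\ra$ of predictors for $\twoom$ and members of $\twoom$ a {\it
$\kappa$--scale} if
\begin{itemize}
\item each $x\in\twoom$ is constantly predicted by $\pi_\xi$ for all large enough $\xi$, and
\item each predictor constantly predicts $x_\xi$ only for boundedly many $\xi$.
\end{itemize}
The first clause gives $\vc_2\leq\kappa\leq\ec_2$, and the second gives
$\ec_2\leq\kappa\leq\vc_2$.

\begin{slem} \label{scale}
A finite support iteration of ccc forcing of length $\kappa$, in which cofinally many
iterands have the form $\QQ(c)$, adds a $\kappa$--scale. So it forces $\ec_2=\vc_2=\kappa$.
\end{slem}

\begin{proof}
For each $\xi<\kappa$, the final model contains a predictor $\pi_\xi$ which constantly
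predicts all of $\twoom\cap V[G_\xi]$, and a Cohen real $x_\xi$ over $V[G_\xi]$. As the sets
$C(\pi,k)$ are closed nowhere dense, no predictor in $V[G_\xi]$ constantly predicts $x_\xi$.
Finally, every real and every predictor belongs to some $V[G_\xi]$.
\end{proof}

We next show that $\QQ(c)$ cannot get rid of fans with arbitrarily large branching. Call a
subset of $\twoom$ {\it skew} if its pairs have at most one splitting node of each length.
Subsets of skew sets are skew, and a skew set contains no $k$--fan with $k\geq2$.

\begin{slem} \label{ramsey}
For all $m\geq2$, $k\geq1$ and $r\in\omega$ there is $N$ such that, for any functions
$f_0,\dots,f_{r-1}:N^k\to\twoom$, there is an $(m,k)$--fan $T\sub N^k$ with every $f_j[T]$
skew.
\end{slem}

\begin{proof}
An $(N',k)$--fan in $N^k$ is a $\Delta$--preserving copy of $(N')^k$. So the general case
follows by repeated application of the case of a single function $f$. Put
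$M=1+m+\dots+m^k$ and $N=M2^M$.

Extend $f$ to $N^{\leq k}$ by downward recursion so that, for each $s$ of length less than
$k$, one of the following holds:
\begin{itemize}
\item[(i)] $f(s\ha\la i\ra)=f(s)$ for at least $M$ many $i<N$;
\item[(ii)] $\Delta(f(s),f(s\ha\la i\ra))$ takes at least $M$ values, as $i$ ranges over the
indices with $f(s\ha\la i\ra)\neq f(s)$.
\end{itemize}
If some value occurs $M$ times among the $f(s\ha\la i\ra)$, take it for $f(s)$. Otherwise
there are at least $2^M$ distinct values. Divide them at their first splitting node, keep a
side with at least half of them, and repeat. It takes at least $M$ steps until a single
value is left. Taking this value for $f(s)$ gives (ii).

We now grow a tree $U\sub N^{\leq k}$ from the root, one node at a time, until each of its
nodes of length less than $k$ has exactly $m$ immediate successors. We keep $f[U]$ skew
throughout. Suppose $s\in U$ needs another successor. Then $|U|<M$. In case (i), add an
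unused $s\ha\la i\ra$ with $f(s\ha\la i\ra)=f(s)$.

In case (ii), $f[U]$ has fewer than $M$ splitting nodes. So we can choose $i$ such that
$d=\Delta(f(s),f(s\ha\la i\ra))$ is not the length of any of them. Then
$z=f(s\ha\la i\ra)$ is not in $f[U]$, and we add $s\ha\la i\ra$ to $U$. If an old value $x$
differs from $f(s)$ below $d$, then $x$ and $z$ have the same splitting node as $x$ and
$f(s)$. Any other old value $x$ agrees with $f(s)$ up to and including $d$, so the splitting
node of $x$ and $z$ is $f(s)\re d$. Thus $f[U]$ remains skew.

At the end, $T=U\cap N^k$ is as required.
\end{proof}

Call $Y\sub\omega^\omega$ {\it rich} if every uncountable subset of $Y$ contains an
$(m,k)$--fan for all $m\geq2$ and $k\geq1$. Let $\CC_\lambda$ be the forcing which adds
$\lambda$ Cohen reals with finite conditions.

\begin{slem} \label{rich}
A rich set remains rich after forcing with $\QQ(c)$ or with $\CC_\lambda$.
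\end{slem}

\begin{proof}
Let $Y$ be rich, fix $m$ and $k$, and let $p$ force that $\dot Z\sub Y$ is uncountable. There
are an uncountable $Z\sub Y$ and conditions $p_y\leq p$, $y\in Z$, with
$p_y\forces y\in\dot Z$. It suffices to find an $(m,k)$--fan $B\sub Z$ such that the $p_y$,
$y\in B$, have a common extension.

For $\CC_\lambda$, the $\Delta$--system lemma lets us assume that any finitely many $p_y$
have a common extension, and we are done.

For $\QQ(c)$, we may assume that all $p_y$ have the same type. Take $N$ from
Lemma~\ref{ramsey} for $m$, $k$ and $r=|\Sigma|$. Let $\{y_s;\;s\in N^k\}\sub Z$ be an
$(N,k)$--fan, and put $f_\sigma(s)=x^\sigma_{p_{y_s}}$. Choose an $(m,k)$--fan $T\sub N^k$
such that all $f_\sigma[T]$ are skew. By Lemma~\ref{union}, $B=\{y_s;\;s\in T\}$ works.
\end{proof}

We state the limit step in a form which also serves in the next section. A $\sigma$--ideal
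$\I$ of the ground model generates a $\sigma$--ideal in any ccc extension, which we again
denote by $\I$. If $\I$ is the ideal of countable sets, or the nonstationary ideal on a
regular uncountable cardinal, this is just the corresponding ideal of the extension.

\begin{slem} \label{limit}
Let $\I$ be a $\sigma$--ideal on a set $S$, let $y_\alpha\in\omega^\omega$ for $\alpha\in S$,
and fix $m$ and $k$. Let $\la\PP_\xi,\dot\QQ_\xi;\;\xi<\delta\ra$ be a finite support
iteration of ccc forcing, with $\delta$ a limit ordinal. Assume each $\PP_\xi$, $\xi<\delta$,
forces:
\begin{center}
if $Z\sub S$ and $\{y_\alpha;\;\alpha\in Z\}$ contains no $(m,k)$--fan, then $Z\in\I$.
\end{center}
Then so does $\PP_\delta$.
\end{slem}

\begin{proof}
Let $Z\in V[G_\delta]$ be such that $\{y_\alpha;\;\alpha\in Z\}$ contains no $(m,k)$--fan. If
$\delta$ has uncountable cofinality, the tree $T$ of initial segments of these reals lies in
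some $V[G_\xi]$, $\xi<\delta$. So does $Z'=\{\alpha;\;y_\alpha\in[T]\}\supseteq Z$. By (F1)
and the assumption, $Z'\in\I$.

Otherwise let $\la\xi_j;\;j\in\omega\ra$ be cofinal in $\delta$, and let $\dot Z$ be a name
for $Z$. Then $Z$ is the union of the sets
\[ Z_j=\{\alpha;\;\exists p\in G_{\xi_j}\;(p\forces_\delta\alpha\in\dot Z)\}\in V[G_{\xi_j}]. \]
Each $Z_j$ belongs to $\I$ by the assumption, and hence so does $Z$.
\end{proof}

\begin{sthm} \label{2main}
Let $\kappa$ be regular and uncountable, and let $\lambda=\lambda^{\aleph_0}\geq\kappa$.
There is a ccc extension in which $\cc=\lambda$ and
\begin{itemize}
\item[\rm (a)] $\ec_b=\vc_b=\kappa$ for every narrow $b$,
\item[\rm (b)] $\ec_b=\aleph_1$ and $\vc_b=\lambda$ for every wide $b$.
\end{itemize}
\end{sthm}

\begin{proof}
Iterate with finite support for $\kappa$ steps, using $\CC_\lambda$ at even stages and
$\QQ(c)$, with $c$ constantly $2$, at odd stages. Counting names gives $\cc=\lambda$. Part
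(a) follows from Lemma~\ref{scale} and Theorem~\ref{1main}.

Let $b$ be a wide function in the final model, say $b\in V[G_\xi]$ with $\xi$ even. The next
iterand can be viewed as adding a set $Y$ of $\lambda$ many Cohen reals in $\prod b$. In
$V[G_{\xi+1}]$, every nowhere dense subset of $\prod b$ meets $Y$ in a countable set. So every
uncountable $Z\sub Y$ is dense in some basic open set $[\sigma]$. Since $b$ is wide, for all
$m$ and $k$ there is $a\geq|\sigma|$ with $b\geq m$ on $[a,a+k)$. Then $[\sigma]$ contains an
$(m,k)$--fan at level $a$, and by (F1) so does $Z$. Hence $Y$ is rich in $V[G_{\xi+1}]$.

By Lemmata~\ref{rich} and~\ref{limit}, the latter applied to the ideal of countable sets, $Y$
is still rich in the final model. Therefore each $C(\pi,k)$ meets $Y$ in a countable set, and
each predictor constantly predicts only countably many members of $Y$. This gives
$\ec_b=\aleph_1$ and $\vc_b\geq\lambda=\cc$.
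\end{proof}

If we take $\aleph_1<\kappa<\lambda$, then in this model each of the equalities
$\vc_b=\vc_2$ and $\ec_b=\ec_2$ holds exactly for the narrow $b$. So the range of
Theorem~\ref{1main} cannot be enlarged.

\section{Evasion and the fragments of constant prediction}
\label{3sec}

Brendle and Shelah asked whether $\ec_2>\sup_k\ec_2(k)$ is consistent, and whether $\ec_2$
can have countable cofinality~\cite[Questions 3.11 and 3.12]{BS03}. Being the uniformity of a
$\sigma$--ideal, $\ec_2$ has uncountable cofinality. By their remark following the two
questions, this already yields the strict inequality, in a model where the supremum has
countable cofinality. We show that the supremum can be $\aleph_1$ while $\ec_2$ is
arbitrarily large.

The main step is a careful choice of $c$. It adapts the preassignment of colours of Abraham,
Rubin and Shelah~\cite{ARS85}. Let $\mu$ be regular and uncountable, let
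$\la S_k;\;k\geq1\ra$ be a partition of $\mu$ into stationary sets, and let
$y_\alpha\in\twoom$ for $\alpha<\mu$. Consider the statement
\begin{itemize}
\item[$(\star)$] for every $k\geq1$ and every stationary $Z\sub S_k$, the set
$\{y_\alpha;\;\alpha\in Z\}$ contains a $k$--fan.
\end{itemize}

\begin{slem} \label{colours}
Assume $\cc=\mu$ and $(\star)$. Then there is $c$ such that $\QQ(c)$ forces $(\star)$.
\end{slem}

\begin{proof}
Take a continuous increasing chain $\la M_\alpha;\;\alpha<\mu\ra$ of elementary submodels of
a large $H(\chi)$, each of size less than $\mu$, with $y_\alpha\in M_{\alpha+1}$. As
$\cc=\mu$, we can arrange that every real and every closed subset of a finite power of
$\twoom$ belongs to some $M_\alpha$. Put $c(x)=2$ for $x\in M_0$, and
\[ c(x)=k+1 \quad\mbox{if } x\in M_{\alpha+1}\sem M_\alpha \mbox{ and } \alpha\in S_k. \]

Let $p$ force that $\dot Z\sub S_k$ is stationary. The set $Z$ of limit ordinals $\alpha$ for
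which some $p_\alpha\leq p$ forces $\alpha\in\dot Z$ is a stationary subset of $S_k$. It
suffices to find $\beta_j\in Z$, $j<2^k$, such that the $y_{\beta_j}$ form a $k$--fan and the
$p_{\beta_j}$ have a common extension.

Shrinking $Z$, we may assume that all $p_\alpha$ have the same type. Write $x_\alpha^\sigma$
for $x^\sigma_{p_\alpha}$. We may also assume that there is a partition
$\Sigma=\Sigma_0\cup\Sigma_1\cup\Sigma_2$ such that, for all $\alpha\in Z$,
\begin{itemize}
\item $x_\alpha^\sigma\in M_\alpha$ for $\sigma\in\Sigma_0$,
\item $x_\alpha^\sigma\in M_{\alpha+1}\sem M_\alpha$ for $\sigma\in\Sigma_1$,
\item $x_\alpha^\sigma\notin M_{\alpha+1}$ for $\sigma\in\Sigma_2$.
\end{itemize}
By Fodor's lemma, and since the models have size less than $\mu$, we may finally assume that
$x^\sigma_\alpha$ does not depend on $\alpha$ for $\sigma\in\Sigma_0$. Note that
$k_\sigma=k+1$ for $\sigma\in\Sigma_1$.

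Put $\bar x_\alpha=\la x_\alpha^\sigma;\;\sigma\in\Sigma_2\ra$, and let $D$ be the closure of
$\{(y_\alpha,\bar x_\alpha);\;\alpha\in Z\}$. Consider any $\alpha\in Z$ with
$D\in M_\alpha$. The section $D_\alpha=\{\bar z;\;(y_\alpha,\bar z)\in D\}$ contains
$\bar x_\alpha$ and belongs to $M_{\alpha+1}$. By elementarity, $D_\alpha\cap M_{\alpha+1}$
is dense in $D_\alpha$, and each of its members differs from $\bar x_\alpha$ in every
coordinate. So we can successively choose $\bar z_{\alpha,j}\in D_\alpha\cap M_{\alpha+1}$,
$j<2^k$, such that $\Delta(z^\sigma_{\alpha,j},x^\sigma_\alpha)$ strictly increases with $j$,
for every $\sigma\in\Sigma_2$. Let $e_\alpha$ be larger than all of these numbers.

On a stationary set $Z'$ of such $\alpha$, the number $e_\alpha=e$ and the sequences
$z^\sigma_{\alpha,j}\re e=u^\sigma_j$ do not depend on $\alpha$. For $i<j$, the splitting
node of $u_i^\sigma$ and $u_j^\sigma$ depends only on $\sigma$ and $i$, and its length
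strictly increases with $i$. Hence, if we fix $\sigma\in\Sigma_2$ and pick one real above
each $u^\sigma_j$, we get a skew set.

By $(\star)$, there are $\alpha_j\in Z'$, $j<2^k$, such that the $y_{\alpha_j}$ form a
$k$--fan, say at level $a$. Since $(y_{\alpha_j},\bar z_{\alpha_j,j})\in D$, there are
$\beta_j\in Z$ with
\[ y_{\beta_j}\re(a+k)=y_{\alpha_j}\re(a+k) \quad\mbox{and}\quad
x^\sigma_{\beta_j}\re e=u_j^\sigma \mbox{ for all } \sigma\in\Sigma_2. \]
By (F1), the $y_{\beta_j}$ form a $k$--fan. The set $\{x^\sigma_{\beta_j};\;j<2^k\}$ is a
singleton for $\sigma\in\Sigma_0$, has fewer than $2^{k_\sigma}$ elements for
$\sigma\in\Sigma_1$, and is skew for $\sigma\in\Sigma_2$. In no case does it contain a
$k_\sigma$--fan. By Lemma~\ref{union}, the $p_{\beta_j}$ have a common extension.
\end{proof}

Iterating this lemma keeps all $\vc_2(k)$ large. To make the $\ec_2(k)$ small, we then pass
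to a complete subalgebra. This step is a simple instance of the submodel method of
Goldstern, Kellner, Mej\'{\i}a and Shelah~\cite{GKMS22}.

\begin{sthm} \label{3main}
Let $\kappa$ and $\lambda$ be any regular uncountable cardinals. There is a ccc extension in
which $\ec_2=\vc_2=\kappa$ and $\ec_2(k)\leq\lambda\leq\vc_2(k)$ for all $k\geq1$.
\end{sthm}

\begin{proof}
Put $\theta=\max\{\kappa,\lambda\}^{\aleph_0}$ and $\mu=\theta^+$, so that
$\mu^{\aleph_0}=\mu$. Fix the sets $S_k$, and add Cohen reals $y_\alpha$, $\alpha<\mu$. Now
$(\star)$ holds, since any uncountably many $y_\alpha$ form a somewhere dense set. Continue
with a finite support iteration of length $\kappa$ of forcing notions $\QQ(c)$ given by
Lemma~\ref{colours}. This is possible because $\cc=\mu$ at every stage, and because
$(\star)$ persists at limit stages by Lemma~\ref{limit}, applied to the ideal of
nonstationary subsets of $S_k$. Let $\BB$ be the ccc complete Boolean algebra associated
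with the whole forcing.

In $V^\BB$, $(\star)$ holds and there is a $\kappa$--scale, by Lemma~\ref{scale}. Moreover
$\vc_2(k)=\mu$ for all $k$. Indeed, given $\pi$ and $\sigma\in\twolom$, let $X_\sigma$ be the
set of $x\supset\sigma$ for which $\pi$ guesses right somewhere in each interval of length
$k$ contained in $[|\sigma|,\omega)$. A $k$--fan in $X_\sigma$ would have level at least
$|\sigma|$, contradicting (F3). Every real $k$--constantly predicted by $\pi$ lies in some
$X_\sigma$. So, by $(\star)$, the set of $\alpha\in S_k$ such that $\pi$ $k$--constantly
predicts $y_\alpha$ is nonstationary. Fewer than $\mu$ such sets cannot cover $S_k$.

Work in $V$ again. By the ccc, any $\theta$ elements of $\BB$ generate a complete subalgebra
of size at most $\theta^{\aleph_0}=\theta$, and the extension by such a subalgebra has at
most $\theta$ reals. A name for a real is given by countably many Boolean values. We can
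therefore build an increasing chain $\la\BB_\gamma;\;\gamma<\lambda\ra$ of complete
subalgebras of $\BB$, each of size at most $\theta$, such that
\begin{itemize}
\item $\BB_0$ contains the Boolean values of a fixed name for a $\kappa$--scale of $V^\BB$,
\item for each $\gamma$ and $k$, there is a $\BB_{\gamma+1}$--name $\dot z_{\gamma,k}$ for a
member of $\twoom$ which is not $k$--constantly predicted by any predictor from
$V^{\BB_\gamma}$.
\end{itemize}
For the second clause, use $\theta<\mu$ to find such $\BB$--names, and put their Boolean
values into $\BB_{\gamma+1}$.

Since $\lambda$ has uncountable cofinality and $\BB$ is ccc,
$\BB'=\bigcup_{\gamma<\lambda}\BB_\gamma$ is a complete subalgebra of $\BB$, and each
predictor in $V^{\BB'}$ belongs to some $V^{\BB_\gamma}$. The prediction relations are
absolute. So the scale is still a $\kappa$--scale in $V^{\BB'}$, and $\ec_2=\vc_2=\kappa$
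holds there. Also, each predictor in $V^{\BB'}$ $k$--constantly predicts $z_{\gamma,k}$ only
for boundedly many $\gamma<\lambda$. This gives $\ec_2(k)\leq\lambda\leq\vc_2(k)$ in
$V^{\BB'}$.
\end{proof}

Taking $\lambda=\aleph_1$ or $\kappa=\aleph_1$, we obtain

\begin{scor} \label{3cor}
Let $\nu$ be regular and uncountable. Each of the following holds in some ccc extension:
\begin{itemize}
\item[\rm (a)] $\ec_2(k)=\aleph_1$ for all $k\geq 1$, and $\ec_2=\nu$;
\item[\rm (b)] $\vc_2=\aleph_1$, and $\vc_2(k)\geq\nu$ for all $k\geq 1$.
\end{itemize}
\end{scor}

Two questions about Theorem~\ref{coding} remain. The first concerns the exponential loss in
the length of the gaps. The second asks whether the ideals themselves, and not only their
covering numbers and uniformities, are the same.

\begin{sques}
For fixed $n\geq3$, can $\Phi$ be chosen so that $K$ is bounded by a polynomial in $k$?
\end{sques}

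\begin{sques}
Is there a Borel bijection between $3^\omega$ and $\twoom$ which carries the
$\sigma$--ideals of Lemma~\ref{fans}(b) onto each other?
\end{sques}

\end{document}
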